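\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsfonts,amsmath,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\phi}{\varphi}
\def\x{{\boldsymbol x}}
\def\s{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Euler--Mahonian Statistics and Planarity]{Euler--Mahonian Statistics for Permutation Groups and Planarity}
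\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Carlitz identity comes from a decomposition of the cube into half-open simplices, one for each permutation.
Its analogue for the orbits of a permutation group calls for one half-open simplex per coset, that is, for a partitioning of the quotient of the Coxeter complex in the sense of Garsia and Stanton.
These quotients are always Cohen--Macaulay over the rationals, and partitionings have been constructed for several families of groups.
We prove that they need not exist.
For the switching group of a graph, a partitioning exists if and only if the graph is planar.
None exists for the groups that govern the enumeration of large unlabeled graphs, or of large matrices up to row and column permutations.
Among primitive groups of large degree $n$ and order greater than $n^{1+\log_2 n}$, only the alternating and symmetric groups have one.
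\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Write $S_n$ for the symmetric group on $[n]:=\{1,\dots,n\}$, and put $[k]_q:=1+q+\dots+q^{k-1}$.
Two statistics on $S_n$ are derived from the positions at which a permutation decreases.

\begin{definition}
The \emph{descent set} of $\pi\in S_n$ is $\Des(\pi):=\{j\in[n-1]:\pi(j)>\pi(j+1)\}$.
Its cardinality is denoted by $\des(\pi)$, and the sum of its elements is the \emph{major index} $\maj(\pi)$.
\end{definition}

Their joint distribution, the Euler--Mahonian distribution, is determined by the following identity \cite{carlitz}, which has its roots in the work of MacMahon.

\begin{theorem}[Carlitz]\label{carlitzthm}
\[
\sum_{k\ge0}[k+1]_q^n\,t^k=\frac{\sum_{\pi\in S_n}t^{\des(\pi)}q^{\maj(\pi)}}{\prod_{j=0}^n(1-tq^j)}\,.
\]
\end{theorem}

The left-hand side counts lattice points in dilates of the unit cube.
The right-hand side counts the same points after they have been distributed among the half-open simplices
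\begin{equation}\label{chambereq}
\Delta(\pi,D):=\left\{\x\in\N^n:
\begin{array}{l}
x_{\pi(1)}\ge x_{\pi(2)}\ge\dots\ge x_{\pi(n)},\\
x_{\pi(j)}>x_{\pi(j+1)}\text{ for }j\in D
\end{array}\right\}
\end{equation}
with $D=\Des(\pi)$, where $\N:=\{0,1,2,\dots\}$.
This is the mechanism behind Stanley's theory of $P$-partitions \cite{stanleythesis}.
Beck and Braun \cite{beckbraun} showed that half-open decompositions also account for Euler--Mahonian identities in types $B$ and $D$ and for wreath products, including those of Adin--Brenti--Roichman \cite{abr}.

There is a version of Theorem~\ref{carlitzthm} for every permutation group $G\le S_n$.
Let $G$ act on $\N^n$ by permuting coordinates, and let $O_G(k,q)$ be the sum of $q^{x_1+\dots+x_n}$ over representatives of the orbits in $\{0,\dots,k\}^n$.
For instance, if $G$ is a symmetric group acting on unordered pairs, then $O_G(k,q)$ counts unlabeled multigraphs with edge multiplicities at most $k$.
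By P\'olya's theorem and the principal specialization of Schur functions \cite[\S7.19, \S7.24]{ec2},
\begin{equation}\label{polyaeq}
\sum_{k\ge0}O_G(k,q)\,t^k=\frac{A_G(t,q)}{\prod_{j=0}^n(1-tq^j)}\,,
\end{equation}
where $A_G(t,q)$ has nonnegative integer coefficients whose sum is the number of cosets of $G$.
One would therefore like to attach a descent set to each coset in such a way that the geometric proof goes through.

\begin{definition}\label{systemdef}
A \emph{descent system} for $G\le S_n$ consists of a set $R$ of representatives of the cosets $G\pi$, together with a set $D(\pi)\subseteq[n-1]$ for each $\pi\in R$, such that every $G$-orbit in $\N^n$ meets exactly one of the sets $\Delta(\pi,D(\pi))$.
\end{definition}

Descent systems are the partitionings of quotients of Coxeter complexes that Garsia and Stanton \cite{garsiastanton} studied in order to find bases for rings of invariants.
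They have been constructed
\begin{itemize}
\item for reflection subgroups, their alternating subgroups, and diagonal embeddings, in the work of Garsia--Stanton \cite{garsiastanton} and Reiner \cite{reiner}; and
\item for the wreath products $S_l\wr S_m\le S_{lm}$, by Hersh \cite{hersh}.
\end{itemize}
The quotient complex is Cohen--Macaulay over $\Q$ for every $G$, and Stanley \cite{stanleybalanced} and Garsia \cite{garsia} conjectured that the Cohen--Macaulay property forces a partitioning to exist, for simplicial complexes and for order complexes respectively.
Stanley's conjecture was disproved by Duval--Goeckner--Klivans--Martin \cite{dgkm}, and in the balanced case by Juhnke-Kubitzke--Venturello \cite{juhnke}.
Their examples are obtained by gluing many copies of a complex along a common subcomplex, and so are far from being quotients of spheres.
We know of no earlier example of a permutation group without a descent system.

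We show that such groups exist, and that within a natural family the obstruction is topological.
Let $\Gamma$ be a finite graph with edge set $E$; loops and multiple edges are allowed.
To \emph{switch} at a vertex is to exchange $(e,0)$ with $(e,1)$ for each non-loop edge $e$ at that vertex, as in the theory of signed graphs \cite{zaslavsky}.
The \emph{switching group} $G_\Gamma$ is the group of permutations of $E\times\F_2$ generated by these operations.

\begin{theorem}\label{planarthm}
The switching group $G_\Gamma$ has a descent system if and only if $\Gamma$ is planar.
\end{theorem}

Thus $K_{3,3}$ gives a subgroup of order $32$ in $S_{18}$ with no descent system, and $K_5$ gives one of order $16$ in $S_{20}$.
For planar graphs the descent system is explicit.
The obstruction is inherited by many of the standard groups of P\'olya theory.

\begin{theorem}\label{familiesthm}
None of the following groups has a descent system:
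\begin{enumerate}[{\rm(a)}]
\item $S_a\times S_b$ acting on $[a]\times[b]$, for $a\ge18$ and $b\ge33$;
\item $S_k$ acting on the edges of the complete graph $K_k$, for $k\ge51$;
\item any group between $(A_k)^r$ and $S_k\wr S_r$, acting on $r$-tuples of $j$-subsets of $[k]$, where $k\ge102$, $1\le j\le k/2$, and $(r,j)\ne(1,1)$.
\end{enumerate}
\end{theorem}

Here $A_k$ is the alternating group.
Part (c) settles the existence question for all large primitive groups.

\begin{theorem}\label{primitivethm}
Let $n$ be sufficiently large, and let $G\le S_n$ be primitive with $|G|>n^{1+\log_2n}$.
Then $G$ has a descent system if and only if $G=A_n$ or $G=S_n$.
\end{theorem}

The results so far rest on a parity argument, but the failure is not peculiar to the prime $2$.

\begin{theorem}\label{fieldthm}
For every prime $p$, some elementary abelian permutation $p$-group has no descent system.
For every finite field $\F$ and all sufficiently large $d$, no group between $\SL_d(\F)$ and $\GL_d(\F)$, acting on $\F^d$, has a descent system.
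\end{theorem}

We do not classify all permutation groups with a descent system.
Also, the non-partitionable complexes produced here are simplicial posets and not simplicial complexes.
One of them is Gorenstein$^*$ over $\Q$ (Remark~\ref{gorensteinrem}), but none is a sphere.

Section~\ref{descentsection} relates descent systems to generating functions and to quotient complexes.
Section~\ref{codesection} turns a descent system into a bijection between a linear code and its dual space.
Theorem~\ref{planarthm} is proved in Section~\ref{switchsection}, Theorems~\ref{familiesthm} and~\ref{primitivethm} in Section~\ref{familysection}, and Theorem~\ref{fieldthm} in Section~\ref{fieldsection}.

\section{Permutation groups and descents}\label{descentsection}

\subsection{Generating functions}

The action on $\N^n$ is given by $(g\cdot\x)_{g(i)}=x_i$, so that $g\cdot\Delta(\pi,D)=\Delta(g\pi,D)$.
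In Definition~\ref{systemdef} we may therefore replace any $\pi\in R$ by another element of $G\pi$ while keeping its set $D(\pi)$.

Let $x_{(1)}\ge\dots\ge x_{(n)}$ be the entries of $\x$ in decreasing order.
This sequence depends only on the orbit of $\x$, so an orbit meets each set \eqref{chambereq} in at most one point.
Consequently a descent system yields a multivariate refinement of \eqref{polyaeq}, in the manner of \cite{beckbraun}.

\begin{proposition}\label{identityprop}
If $(R,D)$ is a descent system for $G$, then
\[
\sum_{k\ge0}\ \sum_{G\x\,\subseteq\{0,\dots,k\}^n}z_0^k\,z_1^{x_{(1)}}\cdots z_n^{x_{(n)}}
=\sum_{\pi\in R}\frac{\prod_{j\in D(\pi)}z_0z_1\cdots z_j}{\prod_{j=0}^n(1-z_0z_1\cdots z_j)}\,.
\]
In particular, $A_G(t,q)=\sum_{\pi\in R}\prod_{j\in D(\pi)}tq^j$.
\end{proposition}

\begin{proof}
Put $x_{(0)}:=k$, $x_{(n+1)}:=0$, and $d_j:=x_{(j)}-x_{(j+1)}$ for $0\le j\le n$.
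As $(k,\x)$ runs over the pairs with $\x\in\Delta(\pi,D(\pi))\cap\{0,\dots,k\}^n$, the vector $(d_0,\dots,d_n)$ runs once over the vectors in $\N^{n+1}$ with $d_j\ge1$ for $j\in D(\pi)$.
The monomial of $(k,\x)$ is $\prod_j(z_0\cdots z_j)^{d_j}$, and summing gives the first identity.
For the second, set $z_0=t$ and $z_1=\dots=z_n=q$.
\end{proof}

\begin{example}\label{basicex}
Listing the coordinates of $\x$ by decreasing value, with ties in increasing order of the index, shows that
\begin{equation}\label{sorteq}
\N^n=\bigsqcup_{\pi\in S_n}\Delta(\pi,\Des(\pi))\,.
\end{equation}
This is a descent system for the trivial group, and it gives Theorem~\ref{carlitzthm}.
The single set $\Delta(\Id,\emptyset)$ is a descent system for $S_n$.
For $A_n$ with $n\ge2$, take $\Delta(\Id,\emptyset)$ and $\Delta(\tau,[n-1])$ with $\tau$ a transposition.
This works because an $S_n$-orbit splits into two $A_n$-orbits exactly when its vectors have distinct entries.
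\end{example}

\subsection{Quotient complexes}

The \emph{type} of an ordered set partition $(B_1,\dots,B_l)$ of $[n]$ is the set of sums $|B_1|+\dots+|B_i|$ with $i<l$.
For $\pi\in S_n$ and $J\subseteq[n-1]$, cutting the word $\pi(1)\cdots\pi(n)$ after the positions in $J$ produces an ordered set partition $\pi|_J$ of type $J$.

\begin{lemma}\label{facelemma}
A pair $(R,D)$ is a descent system for $G$ if and only if, for every $J\subseteq[n-1]$, the map $\pi\mapsto G\cdot\pi|_J$ is a bijection from $\{\pi\in R:D(\pi)\subseteq J\}$ to the set of $G$-orbits of ordered set partitions of type $J$.
\end{lemma}

\begin{proof}
The level sets of $\x\in\N^n$, listed by decreasing value, form an ordered set partition $F$, of type $J$ say.
Every ordered set partition arises in this way.
The orbit of $\x$ meets $\Delta(\pi,D(\pi))$ if and only if $D(\pi)\subseteq J$ and $\pi|_J\in G\cdot F$.
\end{proof}

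\begin{remark}\label{partitionrem}
Ordered set partitions are the faces of the Coxeter complex $\Sigma$ of $S_n$.
Their orbits form a simplicial poset $\Sigma/G$, that is, a poset with a least element in which all lower intervals are Boolean.
Its maximal elements are the cosets of $G$.
Lemma~\ref{facelemma} says that the intervals from $G\cdot\pi|_{D(\pi)}$ to $G\pi$ cover $\Sigma/G$ without overlap, which is the definition of a \emph{partitioning}.

A partitioning restricts to a partitioning of each link.
If we regard $G\le S_n$ as a subgroup of the Coxeter group of type $B_n$ or $D_n$, then $\Sigma/G$ is the link of a vertex in the corresponding quotient.
All of our negative results therefore hold in those types as well.
\end{remark}

\section{From simplices to codes}\label{codesection}

\subsection{Descent maps}

Let $\F$ be a finite field and $E$ a finite set.
A \emph{code} is a subspace $V\subseteq\F^E$.
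We write $C:=V^\perp$ for its orthogonal complement under the standard bilinear form, which identifies $\F^E/C$ with the dual space $V^*$.
For $K\subseteq E$, let
\[
V_K:=\{y\in V:\supp(y)\subseteq K\}\,,
\]
and let $C|_K$ be the projection of $C$ to $\F^K$.
Viewed inside $\F^K$, the space $V_K$ is the orthogonal complement of $C|_K$.
Hence
\begin{equation}\label{dualeq}
\F^K/C|_K\cong V_K^*\,,
\end{equation}
and projection from $\F^E$ to $\F^K$ corresponds to restriction of linear forms.

\begin{definition}
A \emph{descent map} for $V$ is a function $\phi:V\to V^*$, not necessarily linear, such that for every $K\subseteq E$ the assignment $y\mapsto\phi(y)|_{V_K}$ is a bijection from $V_K$ to $V_K^*$.
\end{definition}

Subtracting a constant from $\phi$ preserves this property, so we may assume that $\phi(0)=0$.

Each $c\in C$ permutes $E\times\F$ by $(e,a)\mapsto(e,a+c_e)$.
These permutations form a group $G_V$.

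\begin{definition}
A group $G\le S_n$ \emph{involves} the code $V$ if there is a coloring of $[n]$ with the following property.
Among its color classes are distinct classes $B_e$ for $e\in E$, and each $B_e$ can be identified with $\{e\}\times\F$ so that the color-preserving elements of $G$ induce exactly the group $G_V$ on $\bigcup_eB_e$.
\end{definition}

No condition is placed on the action on the remaining color classes.
Clearly $G_V$ involves $V$.

\begin{proposition}\label{necessaryprop}
If $G$ has a descent system and involves $V$, then $V$ has a descent map.
\end{proposition}

\begin{proof}
List the color classes in some order to get an ordered set partition $F$, of type $J_0$ say.
Its stabilizer $H$ in $G$ consists of the color-preserving elements.
Let $j_e$ be one more than the total size of the blocks preceding $B_e$.
Since $|B_e|\ge2$, we have $j_e\in[n-1]\setminus J_0$.
For $K\subseteq E$, set $J_K:=J_0\cup\{j_e:e\in K\}$.

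An ordered set partition of type $J_K$ refining $F$ is obtained by choosing one element of each $B_e$ with $e\in K$ and placing it in a block of its own, in front of the rest of $B_e$.
These refinements thus correspond to the vectors in $\F^K$.
Two of them lie in the same $G$-orbit if and only if they lie in the same $H$-orbit.
By \eqref{dualeq}, their orbits are indexed by $V_K^*$.

Let $(R,D)$ be a descent system, and let
\[
R_F:=\{\pi\in R:\ \pi|_{J_0}\in G\cdot F,\ D(\pi)\subseteq J_E\}\,.
\]
After changing coset representatives, we may assume that $\pi|_{J_0}=F$ for all $\pi\in R_F$.
For such $\pi$, let $\xi(\pi)\in V^*$ be the class of the vector $(\pi(j_e))_{e\in E}\in\F^E$, and let $S(\pi):=\{e:j_e\in D(\pi)\}$.
Lemma~\ref{facelemma} with $J=J_K$ shows that
\begin{equation}\label{bijectioneq}
\{\pi\in R_F:S(\pi)\subseteq K\}\longrightarrow V_K^*\,,\qquad\pi\longmapsto\xi(\pi)|_{V_K}\,,
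\end{equation}
is a bijection for every $K\subseteq E$.

In particular, the domain of \eqref{bijectioneq} has $|V_K|$ elements.
By inclusion--exclusion, for each $S\subseteq E$ the number of $\pi\in R_F$ with $S(\pi)=S$ equals the number of $y\in V$ with $\supp(y)=S$.
Choose a bijection $y\mapsto\pi_y$ from $V$ to $R_F$ with $S(\pi_y)=\supp(y)$.
Then \eqref{bijectioneq} says that $\phi(y):=\xi(\pi_y)$ is a descent map.
\end{proof}

\subsection{Binary codes}

Over $\F_2$ the construction can be reversed.
Let $V\subseteq\F_2^E$ with $E=[m]$, and let $\phi$ be a descent map.
For each $y\in V$, choose a vector $\s=\s(y)\in\F_2^E$ representing $\phi(y)$.
Define a labeling $\omega_y:E\times\F_2\to[2m]$ by
\[
\bigl(\omega_y(e,\s_e),\ \omega_y(e,\s_e+1)\bigr):=
\begin{cases}(2e-1,\ 2e)&\text{if }y_e=0,\\(2e,\ 2e-1)&\text{if }y_e=1.\end{cases}
\]
Let $R_y$ be the set of orderings $\pi:[2m]\to E\times\F_2$ in which $(e,\s_e)$ precedes $(e,\s_e+1)$ for every $e$.

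\begin{proposition}\label{sufficientprop}
The set $R:=\bigsqcup_{y\in V}R_y$, with $D(\pi):=\Des(\omega_y\circ\pi)$ for $\pi\in R_y$, is a descent system for $G_V$.
\end{proposition}

\begin{proof}
For $y\in V$ and $\s=\s(y)$, consider the half-open cone
\[
\mathcal C_y:=\left\{\x\in\N^{E\times\F_2}:
\begin{array}{ll}
x_{(e,\s_e)}\ge x_{(e,\s_e+1)}&\text{if }y_e=0,\\
x_{(e,\s_e)}>x_{(e,\s_e+1)}&\text{if }y_e=1
\end{array}\right\}.
\]
List the coordinates of $\x$ by decreasing value, with ties in increasing order of $\omega_y$.
The resulting ordering lies in $R_y$ exactly when $\x\in\mathcal C_y$.
As in \eqref{sorteq}, it follows that $\mathcal C_y$ is the disjoint union of the sets $\Delta(\pi,D(\pi))$ with $\pi\in R_y$.

Now let $\x$ be arbitrary.
Put $K:=\{e:x_{(e,0)}\ne x_{(e,1)}\}$, and define $s\in\F_2^K$ by $x_{(e,s_e)}>x_{(e,s_e+1)}$.
All points in the orbit of $\x$ have the same set $K$, and their vectors $s$ run once through the coset $s+C|_K$.
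A point lies in $\mathcal C_y$ if and only if $y\in V_K$ and its vector $s$ equals $\s(y)|_K$.
By \eqref{dualeq} and the definition of a descent map, exactly one $y\in V_K$ has $\s(y)|_K\in s+C|_K$.
So the orbit meets exactly one of the cones $\mathcal C_y$, and meets it in one point.

Applying this to vectors with distinct entries shows that $R$ contains exactly one element of each coset.
\end{proof}

\begin{example}\label{thetaex}
Let $V=\{000,110,011,101\}$.
Then $C=\{000,111\}$, and $G_V$ is generated by a product of three disjoint transpositions.
The vectors
\[
\s(000)=000,\qquad\s(110)=100,\qquad\s(011)=010,\qquad\s(101)=001
\]
represent a descent map: they are distinct modulo $C$, and $\s(y)\cdot y=1$ for $y\ne0$.
Each $R_y$ has $6!/2^3=90$ elements, which accounts for the $360$ cosets of $G_V$ in $S_6$.
\end{example}

\section{Switching groups}\label{switchsection}

For a graph $\Gamma$, let $V(\Gamma)\subseteq\F_2^E$ be its cycle space.
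We call its elements \emph{cycles} and identify them with their supports; a \emph{circuit} is a minimal nonempty cycle.
The orthogonal complement of $V(\Gamma)$ is the cut space, which is spanned by the vertex cuts.
Hence $G_\Gamma=G_{V(\Gamma)}$.
By Propositions~\ref{necessaryprop} and~\ref{sufficientprop}, Theorem~\ref{planarthm} is equivalent to the following statement.

\begin{theorem}\label{mapthm}
The cycle space of $\Gamma$ has a descent map if and only if $\Gamma$ is planar.
\end{theorem}

Both implications use minors.

\begin{lemma}\label{minorlemma}
If $V(\Gamma)$ has a descent map, then so does the cycle space of every minor of $\Gamma$.
\end{lemma}

\begin{proof}
Write $V=V(\Gamma)$.
The cycle space of $\Gamma\setminus e$ is $V_{E\setminus\{e\}}$, and a descent map restricts to it.
If $e$ is not a loop, then forgetting the coordinate $e$ is an isomorphism $V\to V(\Gamma/e)$.
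It carries $V_{K\cup\{e\}}$ onto $V(\Gamma/e)_K$ for every $K\subseteq E\setminus\{e\}$, and so it transports descent maps.
\end{proof}

\subsection{Non-planar graphs}

Let $\phi$ be a descent map for $V=V(\Gamma)$ with $\phi(0)=0$.
For cycles $a$ and $b$, put
\[
\beta(a,b):=\phi(a)(b)+\phi(b)(a)\in\F_2\,.
\]
Call two distinct circuits \emph{adjacent} if their intersection, as subgraphs, is a path with at least one edge.

\begin{lemma}\label{thetalemma}
If $a$ and $b$ are adjacent circuits, then $\beta(a,b)=1$.
\end{lemma}

\begin{proof}
For any circuit $c$ we have $V_c=\{0,c\}$, and so $\phi(c)(c)=1$.
The subgraph $a\cup b$ consists of three internally disjoint paths with common ends.
Thus $a+b$ is a circuit and $V_{a\cup b}=\{0,a,b,a+b\}$.
The restrictions of $\phi(a)$, $\phi(b)$ and $\phi(a+b)$ to this plane are its three nonzero linear forms, and these sum to zero.
Evaluating at $a+b$ gives
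\[
1=\phi(a+b)(a+b)=\phi(a)(a)+\phi(b)(b)+\beta(a,b)=\beta(a,b)\,.\qedhere
\]
\end{proof}

The next argument is a count modulo $2$ in the spirit of van Kampen's proof of non-planarity \cite{vankampen}.
It uses only Lemma~\ref{thetalemma} and the fact that each $\phi(a)$ is a linear form.

\begin{proposition}\label{kuratowskiprop}
Neither $V(K_{3,3})$ nor $V(K_5)$ has a descent map.
\end{proposition}

\begin{proof}
Let $K_{3,3}$ have parts $\{u_1,u_2,u_3\}$ and $\{w_1,w_2,w_3\}$.
Let $a_i$ be the $4$-circuit avoiding $u_2$ and $w_i$, and let $b_i$ be the $4$-circuit avoiding $u_1$ and $w_i$.
Then $a_1+a_2+a_3=0=b_1+b_2+b_3$.
The circuits $a_i$ and $b_j$ meet in a path of length two if $i=j$, and in a single edge otherwise.
So all nine pairs are adjacent, and a descent map would give
\[
1=\sum_{i,j}\beta(a_i,b_j)=\sum_i\phi(a_i)(b_1+b_2+b_3)+\sum_j\phi(b_j)(a_1+a_2+a_3)=0\,.
\]

Next let $K_5$ have vertices $0,1,2,3,4$, and let $t_{ij}$ be the triangle on $\{0,i,j\}$.
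Given $\{i,j,k,l\}=\{1,2,3,4\}$, consider the $4$-circuits
\[
a:=t_{ik}+t_{jk}\qquad\text{and}\qquad b:=t_{il}+t_{jl}\,.
\]
They meet in the path $i,0,j$, so they are adjacent.
Moreover, $a$ is adjacent to $t_{il}$ and to $t_{jl}$.
Applying Lemma~\ref{thetalemma} twice,
\[
\phi(a)(b)=\phi(a)(t_{il})+\phi(a)(t_{jl})=\phi(t_{il})(a)+\phi(t_{jl})(a)\,.
\]
In the same way, $\phi(b)(a)=\phi(t_{ik})(b)+\phi(t_{jk})(b)$.
Adding the two equations and expanding $a$ and $b$ into triangles yields
\[
1=\beta(t_{il},t_{ik})+\beta(t_{jl},t_{jk})+\beta(t_{il},t_{jk})+\beta(t_{ik},t_{jl})\,.
\]
The first two terms on the right equal $1$, since those triangles share an edge.
Hence $\beta(t_{il},t_{jk})\ne\beta(t_{ik},t_{jl})$.
As the indices were arbitrary, the three elements
\[
\beta(t_{12},t_{34})\,,\qquad\beta(t_{13},t_{24})\,,\qquad\beta(t_{14},t_{23})
\]
of $\F_2$ are pairwise distinct, which is impossible.
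\end{proof}

\subsection{Planar graphs}

Let $\Gamma$ be a $3$-connected cubic plane graph.
Its dual $T$ is a triangulation of the sphere whose vertices are the faces of $\Gamma$; we denote the unbounded face by $\infty$.
Every cycle of $\Gamma$ is the boundary of a unique set of bounded faces.
We may therefore identify $V(\Gamma)$, as a vector space, with the functions $y:h\mapsto y_h\in\F_2$ on the vertices of $T$ that vanish at $\infty$.

Orient the edges of $T$ so that every vertex other than $\infty$ has odd outdegree.
Such an orientation is familiar from Kasteleyn's work on dimers \cite{kasteleyn}.
To find one, orient the edges outside a spanning tree arbitrarily, and then orient the tree edges one at a time, working from the leaves toward $\infty$.

For a vertex $h\ne\infty$ and any $\F_2$-valued function $y$ on the vertices of $T$, define
\[
\psi_h(y):=y_h+\sum_{g\to h}y_g+\sum_{\{f,g,h\}}y_fy_g\,,
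\]
where the last sum is over the triangular faces of $T$ at $h$.
For $y,z\in V(\Gamma)$, set
\begin{equation}\label{phieq}
\phi(y)(z):=\sum_{h\ne\infty}z_h\,\psi_h(y)\,.
\end{equation}
This is linear in $z$, so it defines a function $\phi:V(\Gamma)\to V(\Gamma)^*$.

\begin{lemma}\label{planarlemma}
For any two distinct cycles $y$ and $y'$, there is a circuit $z$ of $\Gamma$ contained in the cycle $y+y'$ such that $\phi(y)(z)\ne\phi(y')(z)$.
Consequently $\phi$ is a descent map.
\end{lemma}

\begin{proof}
We first note two properties of $\psi_h$.
It depends only on the values of its argument at $h$ and at the neighbors of $h$.
It is also unchanged when the constant function $1$ is added to its argument.
Indeed, each neighbor of $h$ lies in two triangles at $h$, so
\[
\psi_h(y+1)+\psi_h(y)=1+\operatorname{indeg}(h)+\deg(h)=1+\operatorname{outdeg}(h)=0\,.
\]

Because $\Gamma$ is cubic, the nonzero cycle $w:=y+y'$ is a union of vertex-disjoint circuits.
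Choose one that encloses none of the others, and let $z$ be the indicator function of the faces inside it.
No edge of $w$ lies strictly inside this circuit, so the function $w$ is constant on the enclosed faces.
It takes the opposite value on each outside face that shares an edge with an enclosed face.
Thus $w+z$ is constant on the enclosed faces together with their neighbors.
By the two properties above, $\psi_h(y')=\psi_h(y+z)$ whenever $z_h=1$.
Therefore
\[
\phi(y)(z)+\phi(y')(z)=\sum_{h\ne\infty}z_h\bigl(\psi_h(y)+\psi_h(y+z)\bigr)\,.
\]

We collect the terms on the right according to the cells of $T$.
A vertex $h$ contributes $z_h$, and an edge $g\to h$ contributes $z_gz_h$.
A triangle $\{f,g,h\}$ contributes
\[
z_h\,(y_fz_g+z_fy_g+z_fz_g)
\]
together with the two expressions obtained by permuting $f,g,h$ cyclically.
Each monomial involving $y$ occurs twice among these, so the triangle contributes $z_fz_gz_h$.

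The total is thus the parity of the number of vertices, edges and triangles of $T$ on which $z$ is identically $1$.
These correspond to the faces, edges and vertices of $\Gamma$ lying strictly inside the circuit.
By Euler's formula for a disk, their alternating sum is $1$.
Hence $\phi(y)(z)\ne\phi(y')(z)$.

Finally, if $y$ and $y'$ lie in $V(\Gamma)_K$, then so does $z$.
So $y\mapsto\phi(y)|_{V(\Gamma)_K}$ is injective on $V(\Gamma)_K$, and it is bijective because a finite vector space and its dual have the same size.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{mapthm} and~\ref{planarthm}]
A non-planar graph has $K_5$ or $K_{3,3}$ as a minor \cite{wagner}.
By Lemma~\ref{minorlemma} and Proposition~\ref{kuratowskiprop}, its cycle space has no descent map.

Every planar graph is a minor of a $3$-connected cubic plane graph.
To see this, subdivide edges to make the graph simple, extend it to a simple triangulation with at least four vertices, and truncate every vertex.
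Lemmas~\ref{planarlemma} and~\ref{minorlemma} now supply a descent map.
\end{proof}

For a planar graph, formula \eqref{phieq} and Proposition~\ref{sufficientprop} give an explicit descent set for every coset of $G_\Gamma$.
Proposition~\ref{identityprop} then gives a bijective proof of the corresponding Euler--Mahonian identity.

\begin{remark}
When $\Gamma=K_4$ there are three bounded faces.
Orienting the edges of $T$ among them by $1\to2$, $1\to3$ and $2\to3$ turns \eqref{phieq} into
\[
\phi(y)(z)=\sum_{i\le j}y_iz_j+y_1y_2z_3+y_1z_2y_3+z_1y_2y_3\,.
\]
This is the sign rule for multiplication in the octonions, as given by Albuquerque and Majid \cite{albuquerque}.
The general formula \eqref{phieq} is modeled on it and on the cubic twisting functions of Morier-Genoud and Ovsienko \cite{moriergenoud}.
The condition in Lemma~\ref{planarlemma} is an analogue of the Szab\'o--Welzl criterion for unique sink orientations of cubes \cite{szabowelzl}.

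Every nonzero cycle of $K_4$ is a circuit, so here the lemma gives $\phi(y)(y+y')\ne\phi(y')(y+y')$ for all $y\ne y'$.
This condition makes no reference to the coordinates in $E$.
It follows that every binary code of dimension at most $3$ has a descent map, and the $4$-dimensional code $V(K_{3,3})$ is a counterexample of least dimension.
\end{remark}

\begin{remark}\label{gorensteinrem}
Let the cut space of $\Gamma$ act by sign changes on the boundary of the cross-polytope in $\R^E$, and let $Q_\Gamma$ be the quotient.
It is a balanced simplicial poset whose faces with support $K$ are the elements of $V(\Gamma)_K^*$.
A partitioning of $Q_\Gamma$ amounts to a family of bijections as in \eqref{bijectioneq}, so it exists if and only if $\Gamma$ is planar.

Each link in $Q_\Gamma$ is a quotient of a sphere by a group of sign changes, and its rational homology is the invariant part of the homology of that sphere.
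Thus $Q_{K_{3,3}}$ is a non-partitionable simplicial poset with $16$ facets that is Cohen--Macaulay over $\Q$.
All cuts of $K_5$ have even size, so the corresponding sign changes preserve orientation on every link.
Hence $Q_{K_5}$ is a non-partitionable simplicial poset with $64$ facets that is Gorenstein$^*$ over $\Q$.
\end{remark}

\section{Graphs, matrices, and primitive groups}\label{familysection}

\subsection{A colored matrix}

Throughout this section $V=V(K_{3,3})$, so that $|E|=9$ and $|C|=32$.
By Propositions~\ref{necessaryprop} and~\ref{kuratowskiprop}, a group that involves $V$ has no descent system.
We encode $G_V$ as the symmetry group of a colored matrix, using a parity gadget of the kind introduced by Cai, F\"urer and Immerman \cite{cfi}.

Let $X:=E\times\F_2$ and $Y:=C\cup\{*\}$, so that $|X|=18$ and $|Y|=33$.
Color $X\times Y$ by
\[
\kappa\bigl((e,a),*\bigr):=e\,,\qquad\kappa\bigl((e,a),c\bigr):=(e,\,a+c_e)\quad\text{for }c\in C\,.
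\]
The class of color $e$ is $B_e:=\{((e,0),*),\ ((e,1),*)\}$.

\begin{lemma}\label{gadgetlemma}
The pairs $(\sigma,\tau)\in\Sym(X)\times\Sym(Y)$ that preserve $\kappa$ induce exactly the group $G_V$ on $\bigcup_eB_e$.
\end{lemma}

\begin{proof}
Suppose that $(\sigma,\tau)$ preserves $\kappa$.
Only the column $*$ carries colors from $E$, so $\tau$ fixes $*$, and $\sigma(e,a)=(e,a+s_e)$ for some $s\in\F_2^E$.
The remaining colors force $\tau(c)=c+s$ for all $c\in C$.
In particular $s=\tau(0)\in C$.
Conversely, for each $s\in C$ these formulas define a pair preserving $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{familiesthm}]
In each case we place a copy of $X\times Y$ in the set being permuted and color it by $\kappa$.
All other points receive one additional color, which we call blank.
By Lemma~\ref{gadgetlemma}, it suffices to check two things: each color-preserving group element acts on the copy through a pair $(\sigma,\tau)$, and each pair preserving $\kappa$ is realized by some group element.

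For (a), regard $X$ and $Y$ as subsets of $[a]$ and $[b]$.
Both checks are immediate.

Next consider (b), and (c) with $r=1$, so that $j\ge2$.
Choose disjoint subsets $X,Y,Z$ of $[k]$ with $|Z|=j-2$, and give the set $Z\cup\{x,y\}$ the color $\kappa(x,y)$.
A color-preserving permutation preserves $Z$, which is the intersection of the non-blank sets.
It fixes $*$, which is the only point outside $Z$ lying in all sets with colors from $E$.
It preserves $X$, which consists of the other points outside $Z$ occurring in those sets.
Since it preserves the union of the non-blank sets, it preserves $Y$ as well.
Conversely, any pair $(\sigma,\tau)$ extends to a permutation of $[k]$ that fixes $Z$.
This proves (b), where $Z$ is empty and $51$ points suffice.
In (c) we have $k-j\ge51$, so at least two points of $[k]$ are unused.
Transposing them if necessary makes the extension even.

Finally, consider (c) with $r\ge2$.
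Choose disjoint subsets $X,Y,Z$ of $[k]$ with $|Z|=j-1$, and let $Z'$ be any $j$-subset.
Give the tuple
\[
\bigl(Z\cup\{x\},\ Z\cup\{y\},\ Z',\ \dots,\ Z'\bigr)
\]
the color $\kappa(x,y)$.
The projections of the set of non-blank tuples to the $r$ positions have sizes $18,33,1,\dots,1$.
A color-preserving element of $S_k\wr S_r$ therefore keeps the first two positions in place, and acts on them through a pair $(\sigma,\tau)$.
Conversely, $\sigma$ extends to an even permutation of $[k]$ fixing $Z$, because we can transpose two points of $Y$ if necessary.
Likewise $\tau$ extends to one, using two points of $X$.
Using these in the first two positions and the identity elsewhere realizes $(\sigma,\tau)$ in $(A_k)^r$.
\end{proof}

\subsection{Large primitive groups}

We use the following theorem \cite{maroti}, whose proof depends on the classification of finite simple groups.

\begin{theorem}[Mar\'oti]\label{marotithm}
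A primitive group $G\le S_n$ satisfies at least one of the following:
\begin{enumerate}[{\rm(i)}]
\item $(A_k)^r\le G\le S_k\wr S_r$, acting on $r$-tuples of $j$-subsets of $[k]$, with $n=\binom kj^r$;
\item $G$ is one of $M_{11}$, $M_{12}$, $M_{23}$, $M_{24}$ in its $4$-transitive action;
\item $|G|<n^{1+\lfloor\log_2n\rfloor}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{primitivethm}]
Example~\ref{basicex} gives descent systems for $A_n$ and $S_n$.
Conversely, let $G$ be as in the theorem, with $n>24$, and suppose that $G$ has a descent system.
Then $G$ falls under case (i) of Theorem~\ref{marotithm}.
Passing to complements if necessary, we may assume that $1\le j\le k/2$.

We have $n\ge2^r$, so $r\le\log_2n$.
If $k\le101$, then
\[
|G|\le(101!)^r\,r^r\le n^{\log_2(101!)+\log_2\log_2n}\,,
\]
which is smaller than $n^{1+\log_2n}$ for large $n$.
Hence $k\ge102$, and Theorem~\ref{familiesthm}(c) forces $r=j=1$.
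This means that $G$ is $A_n$ or $S_n$.
\end{proof}

\section{Other finite fields}\label{fieldsection}

Lemma~\ref{thetalemma} is special to $\F_2$.
For other fields we replace it by the Ramsey theorem for vector spaces \cite{glr}.

\begin{theorem}[Graham--Leeb--Rothschild]\label{glrthm}
Fix a finite field $\F$ and positive integers $s$ and $k\le l$.
If $d$ is sufficiently large, then for every coloring of the $k$-dimensional subspaces of $\F^d$ with $s$ colors there is an $l$-dimensional subspace all of whose $k$-dimensional subspaces have the same color.
\end{theorem}

Let $E$ contain one nonzero linear form on $\F^d$ from each proportionality class.
Evaluation embeds $\F^d$ in $\F^E$, and the image $V$ is the $d$-dimensional \emph{simplex code}; we identify $V$ with $\F^d$.
Every subspace $U\subseteq V$ has the form $V_K$, where $K$ is the set of forms in $E$ that do not vanish identically on $U$.

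\begin{proposition}\label{simplexprop}
For each finite field $\F$ and all sufficiently large $d$, the $d$-dimensional simplex code has no descent map.
\end{proposition}

\begin{proof}
Suppose that $\phi$ is a descent map with $\phi(0)=0$.
Each plane in $\F^d$ has a unique basis $(u,v)$ in reduced row echelon form, with the pivot of $u$ to the left of the pivot of $v$.
Color the plane by the function
\[
\F^2\to\F\,,\qquad(\lambda,\mu)\mapsto\phi(\lambda u+\mu v)(v)\,.
\]
The number of colors depends only on $\F$.
By Theorem~\ref{glrthm}, if $d$ is large, there is a $3$-dimensional subspace all of whose planes have the same color $B$.
Let $(w_1,w_2,w_3)$ be its reduced row echelon basis.

Fix $\lambda\ne0$ and $\mu$ in $\F$, and put $u:=w_1+(\mu/\lambda)w_3$ and $y:=\lambda u$.
Both $(u,w_2)$ and $(u,w_2+w_3)$ are in reduced row echelon form, so
\[
\phi(y)(w_2)=B(\lambda,0)=\phi(y)(w_2+w_3)\,.
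\]
It follows that $\phi(\lambda w_1+\mu w_3)(w_3)=0$ whenever $\lambda\ne0$.

Counting the zero vector as well, the plane spanned by $w_1$ and $w_3$ contains at least $|\F|^2-|\F|+1$ vectors $y$ with $\phi(y)(w_3)=0$.
But $\phi$ induces a bijection from this plane to its dual, so there are exactly $|\F|$ such vectors.
This is a contradiction, since $(|\F|-1)^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fieldthm}]
Fix a simplex code $V$ over $\F$ of dimension at least $3$ that has no descent map.
The group $G_V\cong C$ is an elementary abelian $p$-group, where $p$ is the characteristic of $\F$.
It has no descent system by Proposition~\ref{necessaryprop}, which proves the first assertion.

For the second, let $v_e\in C^*$ be the coordinate form $c\mapsto c_e$.
The forms $v_e$ span $C^*$.
They are distinct, because $v_e=v_{e'}$ with $e\ne e'$ would give a word of weight $2$ in $V$, whereas all nonzero words of $V$ have weight $|\F|^{\dim V-1}\ge4$.

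Let $d>\dim C$ and $\SL_d(\F)\le G\le\GL_d(\F)$.
Regard $C^*$ as a subspace of $\F^d$, and choose a vector $v\notin C^*$.
Color $\F^d$ using the classes $B_e:=v_e+\F v$, the class $\{v\}$, and one class for all remaining vectors.
These classes are disjoint, since $v_e\ne0$ by the same weight bound.

A color-preserving element $g\in G$ fixes $v$ and satisfies $gv_e=v_e+c_ev$ for some scalars $c_e$.
Since $g$ is linear, $v_e\mapsto c_e$ extends to a linear form on $C^*$, which means that $(c_e)_{e\in E}\in C$.
Conversely, each $c\in C$ defines a linear form on $C^*$, which we extend to a form $\ell$ on $\F^d$ with $\ell(v)=0$.
The map $x\mapsto x+\ell(x)v$ lies in $\SL_d(\F)$, preserves the coloring, and translates $B_e$ by $c_ev$.
Thus $G$ involves $V$, and Proposition~\ref{necessaryprop} shows that $G$ has no descent system.
\end{proof}

\end{document}
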